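\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\nklt}{nklt}

\begin{document}

\title[A direct proof of special termination]{A direct proof of special termination\\ for log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of special termination for log canonical pairs and for NQC log canonical generalised pairs. It is a single induction on the dimension, and it uses neither special termination for dlt pairs nor a lifting of the flips to dlt models.
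\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of \emph{special termination for log canonical pairs}, in the form established by Lazi\'c, Moraga and Tsakanikas \cite[Theorem 1.1]{LMT23}.

\begin{thm}\label{thm:main}
Suppose that flips of $\Q$-factorial klt pairs terminate in all dimensions up to $n-1$. Let
\begin{center}
\begin{tikzcd}[column sep = 2em, row sep = 2em]
(X_1,B_1) \arrow[dr, "\theta_1" swap] \arrow[rr, dashed, "\pi_1"] && (X_2,B_2) \arrow[dl, "\theta_1^+"] \arrow[dr, "\theta_2" swap] \arrow[rr, dashed, "\pi_2"] && (X_3,B_3) \arrow[dl, "\theta_2^+"] \arrow[r, dashed] & \cdots \\
& Z_1 && Z_2
\end{tikzcd}
\end{center}
be a sequence of flips over a normal quasi-projective variety $Z$, where $(X_1,B_1)$ is an $n$-dimensional log canonical pair, projective over $Z$. Then
\[ \Exc(\theta_i)\cap\nklt(X_i,B_i)=\emptyset\quad\text{for all } i\gg0. \]
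\end{thm}

The statement is due to Shokurov \cite{Sho92,Sho03,Sho04}, and Fujino \cite{Fuj07} gave a complete proof for dlt pairs. It is one of the inputs in Birkar's approach to the termination of flips \cite{Bir07}.

The same argument, with no changes, proves the version for generalised pairs \cite[Theorem 1.2]{LMT23}; the terminology is recalled in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main_g}
Suppose that flips of NQC $\Q$-factorial klt g-pairs terminate in all dimensions up to $n-1$. Let $(X_1,B_1+M)$ be an $n$-dimensional NQC log canonical g-pair, projective over a normal quasi-projective variety $Z$, and let $\pi_i\colon(X_i,B_i+M)\dashrightarrow(X_{i+1},B_{i+1}+M)$ be a sequence of flips over $Z$ with flipping contractions $\theta_i\colon X_i\to Z_i$. Then
\[ \Exc(\theta_i)\cap\nklt(X_i,B_i+M)=\emptyset\quad\text{for all } i\gg0. \]
\end{thm}

The proof in \cite{LMT23} has three stages. First, the flips are lifted to an MMP on a dlt model. This needs the termination of an $n$-dimensional MMP with scaling \cite{Bir12}, and for g-pairs also the theory of weak Zariski decompositions \cite{HL22,LT22}. Second, one applies special termination for dlt pairs, whose proof needs adjunction to strata of every codimension, the difficulty, and a further lifting on each stratum. Third, the conclusion is brought back to $X_i$ by means of stable base loci. Recently Hu and Huang \cite{HH26} proved special termination when the boundary contains an ample divisor by working on finite covers of the log canonical centres. They also lift the flips, and they use the canonical bundle formula and the ACC for log canonical thresholds.

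None of these tools is used here. We follow a single log canonical place: we extract it over each $X_i$, on models chosen independently of each other, and apply adjunction. The resulting pairs map to the $X_i$, possibly with fibres of positive dimension, and they need not be related by flips. However, they keep three properties of the original sequence, which define what we call a \emph{companion}. The same construction turns any companion into a companion of smaller dimension. By induction, the non-klt locus of a companion eventually avoids the flipping loci. Only then do we run an MMP on it. This is now an MMP of a klt pair of dimension at most $n-1$, so the hypothesis of the theorem supplies all the termination that we need. Apart from elementary lemmas, we quote only divisorial adjunction and two standard consequences of \cite{BCHM10}: the existence of dlt blowups and of the individual steps of a dlt MMP.

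The general plan of restricting to the non-klt locus and running an MMP in lower dimension is Shokurov's. Sequences of birational pairs with DCC coefficients are used in \cite{Sho04} and \cite{Mor18}. The count in Lemma \ref{lem:dcc}, which takes the place of the difficulty, is essentially \cite[Lemma 4.1]{HH26}, where it is traced to earlier work of Hu. Our contribution is the notion of a companion and the resulting order of the argument.

\section{Preliminaries}\label{sec:prelim}

The ground field is algebraically closed of characteristic zero, and $Z$ is a fixed normal quasi-projective variety. Apart from subvarieties, all varieties are normal and projective over $Z$, and all maps are over $Z$. As in \cite{LMT23}, the termination hypotheses refer to this relative setting, with real coefficients. Canonical divisors on birational varieties are chosen compatibly, and \emph{valuation} means divisorial valuation. We write $\{\Gamma\}=\Gamma-\lfloor\Gamma\rfloor$. A \emph{DCC set} is a set of real numbers containing no infinite strictly decreasing sequence.

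We use the following two facts about a projective birational morphism $h\colon W\to V$ of normal varieties.
\begin{itemize}
\item \emph{Negativity lemma} \cite[Lemma 3.39]{KM98}, \cite[Lemma 2.3.26]{Fuj17}. If $F$ is an $\R$-Cartier divisor on $W$ such that $-F$ is $h$-nef and $h_*F\geq0$, then $F\geq0$, and every fibre of $h$ which meets $\Supp F$ lies in $\Supp F$.
\item \emph{Rigidity lemma} \cite[Lemma 1.15]{Deb01}. A projective morphism $W\to X$ which contracts every curve contracted by $h$ factors through $h$.
\end{itemize}

\subsection{Generalised pairs}

We follow \cite{BZ16,HL22}; \emph{all g-pairs below are NQC}. A \emph{nef part} on $X$ is given by a divisor $M'=\sum\mu_jM_j'$ on a birational model $X'$ of $X$, where $\mu_j>0$ and the $M_j'$ are Cartier and nef over $Z$. Pulling $M'$ back to a common resolution and pushing forward gives a divisor on every birational model of $X$, and we denote all these divisors by $M$. A \emph{g-pair} $(X,B+M)$ consists of $X$, a nef part and an $\R$-divisor $B\geq0$ such that $K_X+B+M$ is $\R$-Cartier. Pairs are the g-pairs with $M'=0$.

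Resolutions are always taken to dominate $X'$. For a resolution $p\colon W\to X$ and a prime divisor $E$ on $W$, write
\[ K_W+B_W+M=p^*(K_X+B+M),\qquad a(E,X,B+M)=-\mult_EB_W. \]
The g-pair is \emph{log canonical} if all these discrepancies are at least $-1$, and \emph{klt} if they are all greater than $-1$. If it is log canonical, a valuation of discrepancy $-1$ is a \emph{log canonical place}, its centre is a \emph{log canonical centre}, and $\nklt(X,B+M)$ is the union of these centres. A log canonical g-pair is \emph{dlt} if there is an open set $U$ such that $(U,B|_U)$ is log smooth and every log canonical centre meets $U$ in a log canonical centre of $(U,B|_U)$. In that case all log canonical centres lie in $\lfloor B\rfloor$; so if $X$ is also $\Q$-factorial, then $(X,\{B\}+M)$ is klt.

Let $(X,B+M)$ and $(Y,\Gamma+M)$ be birational g-pairs with the same nef part, and let $p\colon W\to X$ and $q\colon W\to Y$ be a common resolution. We call
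\[ F=p^*(K_X+B+M)-q^*(K_Y+\Gamma+M) \]
the \emph{drop} from the first g-pair to the second. On a higher resolution the drop is the pullback of $F$, and its multiplicity along a valuation $E$ is $a(E,Y,\Gamma+M)-a(E,X,B+M)$. The g-pairs are \emph{crepant} if $F=0$.

\begin{lem}\label{lem:finite}
A log canonical g-pair $(X,B+M)$ has finitely many log canonical centres. It has finitely many valuations of negative discrepancy whose centre is not contained in $\nklt(X,B+M)$.
\end{lem}

\begin{proof}
On a log resolution $W$ we have $a(E,X,B+M)=a(E,W,B_W)$ for all $E$. Hence the log canonical centres are the images of the strata of the part of $B_W$ with coefficient one. Over $X\setminus\nklt(X,B+M)$ the coefficients of $B_W$ are less than one. Raising them to rational numbers in $[0,1)$ does not increase discrepancies and gives a klt pair. A klt pair has finitely many valuations of negative discrepancy by \cite[Proposition 2.36(2)]{KM98}.
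\end{proof}

\subsection{Flips}

A \emph{flip} $(X,B+M)\dashrightarrow(X^+,B^++M)$ is given by small projective birational morphisms $\theta\colon X\to V$ and $\theta^+\colon X^+\to V$ of relative Picard number one, such that $B^+$ is the strict transform of $B$, and $-(K_X+B+M)$ and $K_{X^+}+B^++M$ are ample over $V$. The next lemma is well known, cf.\ \cite[Lemma 3.38]{KM98} and \cite[Lemma 2.1]{HH26}. It shows in particular that flips preserve log canonicity.

\begin{lem}\label{lem:flip}
For a flip as above, set $C=\theta(\Exc(\theta))$. Then $\Exc(\theta)=\theta^{-1}(C)$, and $\theta$ and $\theta^+$ are isomorphisms over $V\setminus C$. The drop $F$ on a common resolution $W$ is effective, and its support is the preimage of $C$.
\end{lem}

\begin{proof}
The assertions about $\theta$ follow from Zariski's main theorem. Since $\theta^+$ is small, over $V\setminus C$ the $\theta^+$-ample divisor $K_{X^+}+B^++M$ is the pullback of the $\R$-Cartier divisor $\theta_*(K_X+B+M)$. Hence over $V\setminus C$ the map $\theta^+$ is an isomorphism and $F$ vanishes.

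Let $h\colon W\to V$ be the induced morphism. Then $h_*F=0$ and $-F$ is $h$-nef, so $F\geq0$. For a closed point $z\in C$, pick a curve in $h^{-1}(z)$ whose image in $X$ is a curve. The divisor $F$ is negative on it, so $h^{-1}(z)$ meets $\Supp F$. Thus $h^{-1}(z)\subseteq\Supp F$ by the Negativity lemma.
\end{proof}

\subsection{Three standard results}

For the first result, see \cite[Theorem 10.4]{Fuj11} and \cite[Section 3]{HL22}. To obtain its last sentence, first extract the given place by \cite[Lemma 4.5]{BZ16}.

\begin{thm}[Dlt blowups]\label{thm:dlt}
For every log canonical g-pair $(X,B+M)$ there exist a projective birational morphism $Y\to X$ and a $\Q$-factorial dlt g-pair $(Y,\Gamma+M)$ crepant to $(X,B+M)$, such that every exceptional prime divisor has coefficient one in $\Gamma$. One may arrange that a given log canonical place is a divisor on $Y$.
\end{thm}

The second reduces to the existence of klt flips \cite[Corollary 1.4.1]{BCHM10}; see \cite[Section 4]{BZ16} and \cite[\S3.1]{HL22}. It makes no assertion about termination.

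\begin{thm}[Steps of an MMP]\label{thm:steps}
Let $(Y,\Gamma+M)$ be a $\Q$-factorial dlt g-pair, projective over a variety $V$. If $K_Y+\Gamma+M$ is not nef over $V$, then there is a $(K_Y+\Gamma+M)$-negative extremal contraction over $V$. If it is birational, then either it is divisorial or its flip exists, and the resulting g-pair is again $\Q$-factorial and dlt. After finitely many such steps $Y\dashrightarrow Y'$, the drop is effective and exceptional over $Y'$.
\end{thm}

The third is \cite[Definition 4.7, Remark 4.8 and Proposition 4.9]{BZ16}; for pairs, see \cite[Chapter 16]{Kol92}. The statement on coefficients comes from a computation on surfaces.

\begin{thm}[Divisorial adjunction]\label{thm:adj}
Let $(Y,\Gamma+M)$ be a log canonical g-pair and let $T$ be the normalisation of a component $E$ of $\lfloor\Gamma\rfloor$. Then there is a log canonical g-pair $(T,\Theta+N)$ such that
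\[ K_T+\Theta+N\sim_\R(K_Y+\Gamma+M)|_T \]
and the following holds. If $W\to Y$ is a log resolution and $\nu\colon E_W\to T$ is the morphism from the strict transform of $E$, then $N$ is given by $\sum\mu_jM_j'|_{E_W}$, and
\begin{equation}\label{eq:adj}
K_{E_W}+(\Gamma_W-E_W)|_{E_W}+N=\nu^*(K_T+\Theta+N).
\end{equation}
If the $\mu_j$ and the coefficients of $\Gamma$ lie in a DCC set $I$, then the coefficients of $\Theta$ lie in a DCC set which depends only on $I$ and $\dim Y$.
\end{thm}

Here $M_j'|_{E_W}$ is any divisor representing the pullback of the line bundle $\mathcal O_{X'}(M_j')$ to $E_W$. The choice affects neither $\Theta$ nor the discrepancies.

\section{Companions of a sequence of flips}\label{sec:comp}

From now on we fix an infinite sequence of flips of log canonical g-pairs
\[ \pi_i\colon(X_i,B_i+M)\dashrightarrow(X_{i+1},B_{i+1}+M),\qquad X_i\xrightarrow{\ \theta_i\ }Z_i\xleftarrow{\ \theta_i^+\ }X_{i+1}, \]
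and we set
\[ L_i=K_{X_i}+B_i+M,\qquad C_i=\theta_i(\Exc(\theta_i)),\qquad U_i=Z_i\setminus C_i. \]
For Theorem \ref{thm:main}, read ``pair'' for ``g-pair'' everywhere below; none of our constructions produces a nonzero nef part from a zero one.

\begin{dfn}\label{dfn:comp}
A \emph{companion of dimension $d$} consists of $d$-dimensional log canonical g-pairs $(S_i,\Delta_i+N)$, projective morphisms $g_i\colon S_i\to X_i$ and birational maps $S_i\dashrightarrow S_{i+1}$ over $Z_i$, given for all $i\gg0$, such that the g-pairs have the same nef part and:
\begin{enumerate}
\item[(a)] $K_{S_i}+\Delta_i+N\equiv_Z g_i^*L_i$;
\item[(b)] on one (hence on every) common resolution, the drop $F_i$ from $(S_i,\Delta_i+N)$ to $(S_{i+1},\Delta_{i+1}+N)$ is effective, and its support is the preimage of $C_i$;
\item[(c)] the coefficients of all the $\Delta_i$ lie in one DCC set.
\end{enumerate}
\end{dfn}

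The morphisms $g_i$ need not be surjective or generically finite. By Lemma \ref{lem:flip}, the sequence $(X_i,B_i+M)$ is itself a companion, with $g_i$ the identity.

\begin{notation}
Given a companion, we identify the function fields of the $S_i$. For a valuation $E$ of this field, set $a_i(E)=a(E,S_i,\Delta_i+N)$, and let $x_i(E)\in X_i$ be the image under $g_i$ of the generic point of the centre of $E$ on $S_i$. We also set
\[ \Sigma_i=g_i\big(\nklt(S_i,\Delta_i+N)\big)\subseteq X_i. \]
\end{notation}

The points $x_i(E)$ and $x_{i+1}(E)$ have the same image in $Z_i$. Therefore (b) and Lemma \ref{lem:flip} give
\begin{equation}\label{eq:rule}
\begin{aligned}
x_i(E)\in\Exc(\theta_i)\ &\Longrightarrow\ a_{i+1}(E)>a_i(E),\\
x_i(E)\notin\Exc(\theta_i)\ &\Longrightarrow\ a_{i+1}(E)=a_i(E)\ \text{ and }\ x_{i+1}(E)=\pi_i(x_i(E)).
\end{aligned}
\end{equation}

We first show that companions are stable under adjunction.

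\begin{lem}\label{lem:adj}
Consider a companion of dimension $d$ and a valuation $E$ with $a_i(E)=-1$ for all $i\gg0$. Then there is a companion of dimension $d-1$ whose image in $X_i$ is the closure of $x_i(E)$ for all $i\gg0$.
\end{lem}

\begin{proof}
For each $i\gg0$ choose any dlt blowup $(Y_i,\Gamma_i+N)$ of $(S_i,\Delta_i+N)$ on which $E$ is a divisor, and let $T_i$ be the normalisation of this divisor. Theorem \ref{thm:adj} gives the structure of a log canonical g-pair on $T_i$. Every $T_i$ has as function field the residue field of $E$, so we have birational maps $T_i\dashrightarrow T_{i+1}$ over $Z_i$. The nef parts agree, as they are all obtained by restricting $N$ to $E$ on one fixed resolution. The image of $T_i\to S_i\to X_i$ is the closure of $x_i(E)$.

Property (a) is inherited by restriction. Property (c) holds by Theorem \ref{thm:adj}, since each coefficient of $\Gamma_i$ is $1$ or a coefficient of $\Delta_i$. For (b), take a common log resolution $W$ of $(Y_i,\Gamma_i)$ and $(Y_{i+1},\Gamma_{i+1})$. On $W$ we have $F_i=(\Gamma_i)_W-(\Gamma_{i+1})_W$, and $E_W$ is not a component of $F_i$ since $a_i(E)=a_{i+1}(E)$. By \eqref{eq:adj}, the drop from $T_i$ to $T_{i+1}$ on the common resolution $E_W$ is $F_i|_{E_W}$. This divisor is effective, and its support is $E_W\cap\Supp F_i$, which is the preimage of $C_i$ in $E_W$.
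\end{proof}

The next lemma is where property (c) is used.

\begin{lem}\label{lem:dcc}
Consider a companion with $\Sigma_i\cap\Exc(\theta_i)=\emptyset$ for all $i\gg0$. Then $F_i$ is exceptional over $S_{i+1}$ for all $i\gg0$.
\end{lem}

\begin{proof}
Discarding finitely many flips, we may suppose that the companion is defined and the assumption holds for all $i\geq1$. Applying \eqref{eq:rule} to the log canonical places of $(S_i,\Delta_i+N)$ gives $\pi_i(\Sigma_i)\subseteq\Sigma_{i+1}$. Hence, by \eqref{eq:rule} again, a valuation $P$ with $x_1(P)\in\Sigma_1$ has $x_i(P)\in\Sigma_i$ for all $i$, and $a_i(P)$ does not depend on $i$.

Call $(i,P)$ \emph{bad} if $P$ is a prime divisor on $S_{i+1}$ with $a_i(P)<a_{i+1}(P)$. We must show that there are finitely many bad couples. If $(i,P)$ is bad, then by the previous paragraph the centre of $P$ on $S_1$ is not contained in $\nklt(S_1,\Delta_1+N)$, and
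\[ a_1(P)\leq a_i(P)<a_{i+1}(P)=-\mult_P\Delta_{i+1}\leq0. \]
By Lemma \ref{lem:finite}, only finitely many $P$ occur. If $(i,P)$ and $(j,P)$ are bad and $i<j$, then $a_{i+1}(P)\leq a_j(P)<a_{j+1}(P)$, so that $\mult_P\Delta_{i+1}>\mult_P\Delta_{j+1}$. By (c), each $P$ occurs only finitely often.
\end{proof}

\section{Special termination}

We now bring in the termination hypothesis. Step 2 below is the usual comparison of a minimal model with a log canonical model, cf.\ \cite[Lemma 4.8.4]{Fuj17} and \cite[Lemma 2.12]{LMT23}.

\begin{pro}\label{pro:mmp}
Suppose that flips of $\Q$-factorial klt g-pairs of dimension $d$ terminate. If a companion of dimension $d$ satisfies $\Sigma_i\cap\Exc(\theta_i)=\emptyset$ for all $i\gg0$, then it satisfies $g_i(S_i)\cap\Exc(\theta_i)=\emptyset$ for all $i\gg0$.
\end{pro}

\begin{proof}
By (b), it suffices to show that $F_i=0$ for $i\gg0$, which is clear if $d=0$. By Lemma \ref{lem:dcc}, after discarding finitely many flips we may suppose that for all $i\geq1$ the set $\Sigma_i$ is disjoint from $\Exc(\theta_i)$ and $F_i$ is exceptional over $S_{i+1}$.

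The hypothesis implies that every MMP over $Z$ of a $d$-dimensional $\Q$-factorial klt g-pair is finite. Indeed, the Picard number over $Z$ is lowered by divisorial contractions and preserved by flips.

Call a $\Q$-factorial dlt g-pair $(Y,\Gamma+N)$ a \emph{model at level $i$} if it is crepant to $(S_i,\Delta_i+N)$ and the induced map $f\colon Y\dashrightarrow X_i$ is a morphism. Fix such a model, and run a $(K_Y+\Gamma+N)$-MMP over $Z_i$ using Theorem \ref{thm:steps}.

\medskip

\emph{Step 1. This is also an MMP for the klt g-pair $(Y,\{\Gamma\}+N)$, and it ends with a g-pair $(Y',\Gamma'+N)$ such that $K_{Y'}+\Gamma'+N$ is nef over $Z_i$.}

By crepancy and (a), we have $K_Y+\Gamma+N\equiv_Zf^*L_i$ and $f(\lfloor\Gamma\rfloor)\subseteq\Sigma_i$. As $\theta_i$ is an isomorphism over $U_i$ and $\theta_i(\Sigma_i)\subseteq U_i$, we obtain:
\begin{enumerate}
\item[($*$)] $K_Y+\Gamma+N$ has degree zero on every curve which maps to a point of $U_i$, and $\lfloor\Gamma\rfloor$ maps into $U_i$.
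\end{enumerate}
Moreover, the preimage of $U_i$ in $Y$ is non-empty by (b). By ($*$), a $(K_Y+\Gamma+N)$-negative extremal contraction over $Z_i$ is therefore birational and is an isomorphism over $U_i$. If it is small, then its flip is also an isomorphism over $U_i$ by Lemma \ref{lem:flip}. Thus ($*$) passes to the next variety of the MMP, and by induction to all of them.

At each step, the contracted curves and the flipped curves lie over $C_i$, so they are disjoint from the round-down of the boundary. Hence each step is also a step of a $(K_Y+\{\Gamma\}+N)$-MMP, and the process stops. Since all the contractions are birational, it stops with $K_{Y'}+\Gamma'+N$ nef over $Z_i$.

\medskip

\emph{Step 2. The drop $G$ from $(Y,\Gamma+N)$ to $(Y',\Gamma'+N)$ equals $F_i$, and $(Y',\Gamma'+N)$ is a model at level $i+1$.}

Let $W$ be a common resolution of $S_i$, $S_{i+1}$, $Y$ and $Y'$. Let $D$ and $D'$ be the pullbacks to $W$ of $K_{S_{i+1}}+\Delta_{i+1}+N$ and $K_{Y'}+\Gamma'+N$, respectively. Both are nef over $Z_i$: the first by (a), and the second by Step 1. Since $(Y,\Gamma+N)$ is crepant to $(S_i,\Delta_i+N)$, we have
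\[ F_i-G=D'-D. \]
The divisor $F_i$ is effective and exceptional over $S_{i+1}$, and $G$ is effective and exceptional over $Y'$. Now $F_i-G$ is nef over $S_{i+1}$, so the Negativity lemma for $W\to S_{i+1}$ gives $G\geq F_i$. Likewise $G-F_i$ is nef over $Y'$, and the Negativity lemma for $W\to Y'$ gives $F_i\geq G$. Hence $F_i=G$ and $D=D'$, so $(Y',\Gamma'+N)$ is crepant to $(S_{i+1},\Delta_{i+1}+N)$.

Let $\gamma$ be a curve contracted by $W\to Y'$. Then $\gamma$ maps to a point of $Z_i$, and $D\cdot\gamma=D'\cdot\gamma=0$. By (a), the divisor $D$ is numerically equivalent over $Z$ to the pullback of $L_{i+1}$, and $L_{i+1}$ is ample over $Z_i$. So $\gamma$ is contracted by $W\to X_{i+1}$. By the Rigidity lemma, $Y'\dashrightarrow X_{i+1}$ is a morphism.

\medskip

\emph{Step 3. Conclusion.}

A dlt blowup of $(S_1,\Delta_1+N)$ is a model at level $1$. Starting from it, Step 2 allows us to run an MMP over $Z_1$, then over $Z_2$, and so on. By Step 1, these MMPs together form a single MMP over $Z$ of a $d$-dimensional $\Q$-factorial klt g-pair, which is finite. Hence for $i\gg0$ the MMP over $Z_i$ has no steps, and then $F_i=G=0$ by Step 2.
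\end{proof}

\begin{thm}\label{thm:comp}
Suppose that flips of $\Q$-factorial klt g-pairs terminate in all dimensions up to $n-1$. Then every companion of dimension $d\leq n$ satisfies $\Sigma_i\cap\Exc(\theta_i)=\emptyset$ for all $i\gg0$.
\end{thm}

\begin{proof}
We use induction on $d$. If $d=0$, then $\Sigma_i=\emptyset$. Let $d\geq1$, and set
\[ \Lambda_i=\{x_i(E)\mid a_i(E)=-1\}. \]
This is a finite set by Lemma \ref{lem:finite}, and its closure is $\Sigma_i$. By \eqref{eq:rule} and since $a_i\geq-1$, we have $a_{i+1}(E)=-1$ if and only if $a_i(E)=-1$ and $x_i(E)\notin\Exc(\theta_i)$. Consequently
\[ \Lambda_{i+1}=\pi_i\big(\Lambda_i\setminus\Exc(\theta_i)\big). \]
Thus the cardinality of $\Lambda_i$ never increases, and it decreases whenever $\Lambda_i$ meets $\Exc(\theta_i)$. So there is an index $i_0$ such that $\Lambda_i\cap\Exc(\theta_i)=\emptyset$ for all $i\geq i_0$.

Write $\Lambda_{i_0}=\{x_{i_0}(E_1),\dots,x_{i_0}(E_r)\}$ with $a_{i_0}(E_k)=-1$ for all $k$. By \eqref{eq:rule}, for all $i\geq i_0$ we have $a_i(E_k)=-1$ and
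\[ \Sigma_i=\overline{\{x_i(E_1)\}}\cup\dots\cup\overline{\{x_i(E_r)\}}. \]
For each $k$, Lemma \ref{lem:adj} gives a companion of dimension $d-1\leq n-1$ whose image in $X_i$ is the closure of $x_i(E_k)$. By induction, this companion satisfies the assumption of Proposition \ref{pro:mmp}. Hence the closure of $x_i(E_k)$ is disjoint from $\Exc(\theta_i)$ for $i\gg0$. As there are finitely many $k$, the same holds for $\Sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main_g}]
We may assume that the sequence of flips is infinite. It is a companion of itself, of dimension $n$, with $\Sigma_i=\nklt(X_i,B_i+M)$. Now apply Theorem \ref{thm:comp}; in the case of Theorem \ref{thm:main} all nef parts in the argument are zero, so only the termination of flips for pairs is used.
\end{proof}

\begin{rem}
We did not use that $\theta_i$ and $\theta_i^+$ have relative Picard number one, so both theorems hold for the ample small quasi-flips of \cite{LMT23}. Moreover, if $\dim X_1\leq n-1$, then Theorem \ref{thm:comp} and Proposition \ref{pro:mmp}, applied to the sequence itself, give $\Exc(\theta_i)=\emptyset$ for $i\gg0$, so the sequence of flips cannot be infinite. This recovers the reduction of log canonical termination to klt termination, which is a separate ingredient of the earlier proof; see \cite[Lemma 5.2]{LMT23}.
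\end{rem}

\end{document}
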